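\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\wt}{wt}
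\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[Torsion in unramified Brauer groups]{Torsion in the Unramified Brauer Groups of Multiplicative Invariant Fields of Dimension $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite subgroup of $GL_n(\bZ)$ and $M=\bZ^n$. Hoshi, Kang and Yamasaki computed the unramified Brauer group $\Br_u(\bC(M)^G)$ for $n\le 6$, where only the primes $2$ and $3$ appear, and they realized each odd prime $p$ in rank $p(p-1)$. We determine which primes appear for every $n$. Theorem 1. A prime $p$ divides the order of $\Br_u(\bC(M)^G)$ for some $G\le GL_n(\bZ)$ if and only if $n\ge d(p)$, where $d(2)=4$, $d(3)=6$, $d(5)=20$ and $d(p)=6(p-1)$ for $p\ge 7$. Theorem 2. The group $\Br_u(\bC(M)^G)$ is annihilated by $\lcm(1,2,\ldots,n)$. Conversely, for every prime power $q$ it contains $(\bZ/q\bZ)^{\oplus 2}$ for some $G\le GL_{7(q-1)}(\bZ)$. It follows that the least integer annihilating all these groups in dimension $n$ is $\exp(n/6+o(n))$.
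\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{seInt}

Let $G$ be a finite group acting on a rational function field over $\bC$. For linear actions, the question whether the fixed field is again rational is Noether's problem. This article is about multiplicative actions. We ask which torsion the unramified Brauer group of the fixed field can have when the dimension is given and the group is arbitrary.

\begin{definition}
A {\it $G$-lattice} of rank $n$ is a $\bZ[G]$-module $M$ whose additive group is isomorphic to $\bZ^n$. It is {\it faithful} if $G\to GL(M)$ is injective. We write $\bC(M)$ for the field of fractions of the group algebra $\bC[M]$. The fixed field $\bC(M)^G$ is a {\it multiplicative invariant field} of dimension $n$.
\end{definition}

The unramified Brauer group $\Br_u(L)$ of a function field $L$ over $\bC$ is the Brauer group of a smooth projective model of $L$. If it is non-zero, then $L$ is not retract rational, and hence not stably rational. Saltman used it to find non-rational fields of linear invariants \cite{Sa1} and of multiplicative invariants \cite{Sa2}. Barge \cite{Ba} proved that $\Br_u(\bC(M)^G)\neq 0$ for some $M$ exactly when $G$ has a Sylow subgroup which is not bicyclic. See \cite{CTS} for a survey and \cite{KT} for more general actions. The dependence on the rank was studied by Hoshi, Kang and Yamasaki.

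\begin{theorem}[{Hoshi, Kang, Yamasaki \cite[Theorem 1.10, Remark 1.11]{HKY}}]\label{thHKY1}
Let $M$ be a faithful $G$-lattice of rank $n\le 6$. If $n\le 3$, then $\Br_u(\bC(M)^G)=0$. For $n=4$ $($resp. $5$, $6)$, this group is non-zero for exactly $5$ $($resp. $46$, $1073)$ conjugacy classes of subgroups $G\le GL_n(\bZ)$. It is then $\bZ/2\bZ$, $(\bZ/2\bZ)^{\oplus 2}$ or $\bZ/3\bZ$, and the last case occurs only for $n=6$.
\end{theorem}

\begin{theorem}[{Hoshi, Kang, Yamasaki \cite[Theorem 8.7]{HKY}}]\label{thHKY2}
For each odd prime $p$, the non-abelian group $G=C_{p^2}\rtimes C_p$ has a faithful lattice $M$ of rank $p(p-1)$ with $\Br_u(\bC(M)^G)\simeq\bZ/p\bZ$.
\end{theorem}

Theorem \ref{thHKY1} rests on a computer enumeration of the finite subgroups of $GL_n(\bZ)$. To state results for all $n$, we use the following function.

\begin{definition}
For a prime power $q>1$, let $d(q)$ be the least rank of a faithful lattice $M$, over any finite group $G$, such that $\Br_u(\bC(M)^G)$ has an element of order $q$.
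\end{definition}

The field $\bC(M\oplus\bZ)^G$ is rational over $\bC(M)^G$, so elements of order $q$ occur in dimension $n$ if and only if $n\ge d(q)$. The two theorems above give $d(2)=4$, $d(3)=6$ and $d(p)\le p(p-1)$ for odd $p$. Our main result is the value of $d(p)$ for all primes.

\begin{theorem}\label{thMain}
Let $p$ be a prime number and $n$ be a positive integer. There exist a finite group $G$ and a faithful $G$-lattice $M$ of rank $n$ such that $p$ divides the order of $\Br_u(\bC(M)^G)$ if and only if $n\ge d(p)$, where
\[
d(2)=4,\qquad d(3)=6,\qquad d(5)=20,\qquad d(p)=6(p-1)\quad (p\ge 7).
\]
\end{theorem}

\begin{center}
Table $1$: the first rank in which $p$-torsion occurs\\[2mm]
\begin{tabular}{l|rrrrrrrr}
$p$ & $2$ & $3$ & $5$ & $7$ & $11$ & $13$ & $17$ & $19$\\\hline
rank of the example in \cite{HKY} & $4$ & $6$ & $20$ & $42$ & $110$ & $156$ & $272$ & $342$\\
$d(p)$ & $4$ & $6$ & $20$ & $36$ & $60$ & $72$ & $96$ & $108$
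\end{tabular}
\end{center}
\medskip

For prime powers we determine $d(q)$ up to a factor of $7$.

\begin{theorem}\label{thExp}
{\rm (1)} If $G$ is a finite group and $M$ is a faithful $G$-lattice of rank $n$, then $\Br_u(\bC(M)^G)$ is annihilated by $\lcm(1,2,\ldots,n)$.\\
{\rm (2)} For every prime power $q>1$, the group $G=(C_q)^3$ has a faithful lattice $M$ of rank $7(q-1)$ such that $\Br_u(\bC(M)^G)$ contains $(\bZ/q\bZ)^{\oplus 2}$.\\
In particular, $q\le d(q)\le 7(q-1)$.
\end{theorem}

\begin{corollary}\label{corE}
Let $\cE(n)$ be the least positive integer which annihilates the unramified Brauer groups of all multiplicative invariant fields of dimension $n$. For $n\ge 24$, the prime divisors of $\cE(n)$ are exactly the primes $p\le n/6+1$. Moreover,
\[
\lim_{n\to\infty}\frac{\log \cE(n)}{n}=\frac16 .
\]
\end{corollary}

\begin{remark}
(1) In dimensions $7,\ldots,19$ only the primes $2$ and $3$ occur. The rank in Theorem \ref{thHKY2} is minimal precisely for $p=3$ and $p=5$.\\
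(2) Suppose that $G$ is required to be an elementary abelian $p$-group. For $p=2$, the least rank with $\Br_u(\bC(M)^G)\ne 0$ is $7$ by \cite[Theorems 1.10 and 6.1]{HKY}. For every odd $p$ it is $6(p-1)$, by Theorems \ref{thVan} and \ref{thSix} below.\\
(3) The obvious annihilator of $\Br_u(\bC(M)^G)$ is $|G|$. For fixed $p$ its $p$-part can be exponential in $n$, whereas the $p$-part of the annihilator in Theorem \ref{thExp} is at most $n$.\\
(4) We do not determine the exact value of $d(p^e)$ for $e\ge 2$, and we do not list the individual lattices of rank $\ge 7$.
\end{remark}

We explain the ideas of the proofs. Below rank $p(p-1)$, a Sylow $p$-subgroup of $G$ is elementary abelian, and its characters on $M$ form a set of points in a projective space over $\bF_p$. The question becomes whether every relation in the dual lattice is a sum of relations, each vanishing at some point of that space. Interpolation by quadrics shows that this holds for at most five points, counted with multiplicity. For odd $p$ it fails for a suitable lattice on six points. The key to Theorem \ref{thExp} (1) is that averaging over a $p$-group introduces denominators of size at most $n$ on a lattice of rank $n$.

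Section \ref{sePre} contains preliminaries, and Theorem \ref{thMain} is proved in Section \ref{seMain}. The lattices of Theorem \ref{thExp} (2) are constructed in Section \ref{seSeven}. Theorem \ref{thExp} (1) and Corollary \ref{corE} are proved in Section \ref{seExp}. None of the new arguments uses a computer.

\medskip
Notation and terminology: $C_m$ is the cyclic group of order $m$, and $\bZ_p$ is the ring of $p$-adic integers. A group is {\it bicyclic} if it is abelian and generated by at most two elements. The dual of a lattice $N$ is $N^\circ=\Hom(N,\bZ)$. For a finite group $K$ we put $\nu_K=\sum_{g\in K}g$ and $e_K=\nu_K/|K|\in\bQ[K]$.

\section{Preliminaries}\label{sePre}

\begin{definition}
For a $\bZ[G]$-module $X$, let $H^2_u(G,X)$ (resp. $H^2_\omega(G,X)$) be the group of classes in $H^2(G,X)$ which restrict to zero on every bicyclic (resp. cyclic) subgroup of $G$. The group $B_0(G)=H^2_u(G,\bQ/\bZ)$ is the {\it Bogomolov multiplier} \cite{Bo}.
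\end{definition}

We have $H^2_u\subset H^2_\omega$. Both groups are functorial in $X$ and are preserved by restriction to subgroups. Restriction to a Sylow $p$-subgroup is injective on their $p$-primary components. Recall also that $B_0(G)=0$ for abelian $G$.

\begin{theorem}[{Saltman \cite[Theorem 12]{Sa3}}]\label{thSa}
If $M$ is a faithful $G$-lattice, then $\Br_u(\bC(M)^G)\simeq B_0(G)\oplus H^2_u(G,M)$.
\end{theorem}

\begin{theorem}[{see Serre \cite[Section 1]{Se}}]\label{thSyl}
Every finite $p$-subgroup of $GL_n(\bQ)$ is isomorphic to a subgroup of $C_p\wr S_m$, where $m=\lfloor n/(p-1)\rfloor$. In particular, it is elementary abelian if $n<p(p-1)$.
\end{theorem}

Every primitive central idempotent of the rational group algebra of a $p$-group arises from a strong Shoda pair. Adding these idempotents gives the following statement.

\begin{theorem}[{Olivieri, del R\'io, Sim\'on \cite[Section 3 and Theorem 4.4]{ORS}}]\label{thORS}
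Let $G$ be a finite $p$-group. There are subgroups $K_j\le H_j\le D_j=N_G(K_j)$ with the following properties.\\
{\rm (i)} $H_j$ is normal in $D_j$, and $H_j/K_j$ is cyclic and is a maximal abelian subgroup of $D_j/K_j$.\\
{\rm (ii)} Put $\varepsilon_j=e_{K_j}$ if $H_j=K_j$. Otherwise put $\varepsilon_j=e_{K_j}-e_{L_j}$, where $L_j/K_j$ is the subgroup of order $p$ of $H_j/K_j$. Then
\[
1=\sum_j\ \sum_{g\in G/D_j}g\varepsilon_jg^{-1}\quad\text{in }\bQ[G].
\]
\end{theorem}

In Section \ref{seMain} we use homology instead of cohomology. For a $\bZ[G]$-module $N$, define
\[
B(G,N)=H_1(G,N)\Big/\sum_{A}\cores H_1(A,N),
\]
the sum being over the bicyclic subgroups $A$. If $G$ is a $p$-group and $N$ is a lattice, then $B(G,N)=B(G,N\otimes\bZ_p)$.

\begin{lemma}\label{lemDual}
For every $G$-lattice $N$, we have $H^2_u(G,N^\circ)\simeq\Hom(B(G,N),\bQ/\bZ)$.
\end{lemma}
\begin{proof}
For each subgroup $H$ of $G$ there are natural isomorphisms
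\[
H^2(H,N^\circ)\simeq H^1(H,\Hom(N,\bQ/\bZ))\simeq\Hom(H_1(H,N),\bQ/\bZ),
\]
under which restriction is dual to corestriction.
\end{proof}

Let $R$ be $\bZ[G]$ or $\bZ_p[G]$, with augmentation ideal $I$. Let $0\to K\to F\to N\to 0$ be an exact sequence of $R$-modules with $F$ free. Then $I\otimes_RN=IF/IK$ and
\begin{equation}\label{eqH1}
H_1(G,N)=\Ker(I\otimes_RN\to N)=(K\cap IF)/IK.
\end{equation}
For a subgroup $H$, the image of $H_1(H,N)$ consists of the elements of this kernel of the form $\sum_{h\in H}(h-1)\otimes x_h$. Equivalently, it is the image of $K\cap I_HF$, where $I_HF=\sum_{h\in H}(h-1)F$.

\section{Proof of Theorem \ref{thMain}}\label{seMain}

We deduce Theorem \ref{thMain} from the following two theorems.

\begin{theorem}\label{thVan}
Let $G$ be an elementary abelian $p$-group and $M$ be a $G$-lattice with $\rank(M/M^G)<6(p-1)$. Then $H^2_u(G,M)=0$.
\end{theorem}

\begin{theorem}\label{thSix}
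Let $p$ be an odd prime and $G=(C_p)^3$. There is a faithful $G$-lattice $M$ of rank $6(p-1)$ with $H^2_u(G,M)\neq 0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thMain}]
The case $p=2$ is contained in Theorem \ref{thHKY1}. Let $p$ be odd. We must show that $d(p)=\min\{p,6\}\cdot(p-1)$. Theorems \ref{thHKY2}, \ref{thSa} and \ref{thSix} give the upper bound. Suppose that $M$ is a faithful $G$-lattice of smaller rank. By Theorem \ref{thSyl}, a Sylow $p$-subgroup $G_p$ of $G$ is elementary abelian. Thus $B_0(G_p)=0$, and $H^2_u(G_p,M)=0$ by Theorem \ref{thVan}. By Theorem \ref{thSa}, $\Br_u(\bC(M)^G)$ has no $p$-torsion.
\end{proof}

In the rest of this section $G$ is an elementary abelian $p$-group, $\hG=\Hom(G,\bF_p)$, $\zeta$ is a primitive $p$-th root of unity, and $\pi=\zeta-1$. For $0\ne\chi\in\hG$, we denote by $f\mapsto f(\chi)$ the surjective ring homomorphism $\bZ[G]\to\bZ[\zeta]$ given by $g\mapsto\zeta^{\chi(g)}$. We use the same notation over $\bZ_p$, and coordinatewise on free modules. Points and lines are those of the projective space of $\hG$.

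\begin{proof}[Proof of Theorem \ref{thVan}]
Put $R=\bZ_p[G]$ and $\cO=\bZ_p[\zeta]$, and let $\fm$ be the maximal ideal of $R$. The rank of $M/M^G$ is a multiple of $p-1$. By Lemma \ref{lemDual}, it suffices to prove that $B(G,N)=0$ for every $R$-lattice $N$ with $\rank_{\bZ_p}(N/N^G)\le 5(p-1)$. Suppose not, and take a counter-example with $|G|=p^r$ minimal. Clearly $r\ge 3$.

\medskip
Step 1. We choose $N$ minimal.

For each subgroup $H$, the map $H_1(H,N)\to H_1(H,N/N^G)$ is surjective, because $H_0(H,N^G)=N^G$ is torsion-free. Moreover $H_1(G,N^G)=G\otimes N^G$ is generated by classes coming from cyclic subgroups. Hence $B(G,N)\simeq B(G,N/N^G)$, and we may assume that $N^G=0$.

Choose a non-zero homomorphism $\alpha:H_1(G,N)\to\bF_p$ which factors through $B(G,N)$. For a proper subgroup $H$ we have $B(H,N)=0$ by the minimality of $G$. So $\alpha$ vanishes on the image of $H_1(H,N)$.

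Let $g_1,\ldots,g_r$ generate $G$. The set
\[
Z=\Bigl\{(x_j)\in N^r:\ \sum_j(g_j-1)x_j=0,\ \ \alpha\Bigl(\sum_j(g_j-1)\otimes x_j\Bigr)\ne0\Bigr\}
\]
is closed in the compact space $N^r$. For a submodule $N'$, the map $\alpha$ is non-zero on the image of $H_1(G,N')$ if and only if $Z$ meets $(N')^r$. Submodules are closed, so compactness and Zorn's lemma give a minimal $N'$ with this property. Replacing $N$ by $N'$, we may assume:
\begin{itemize}
\item[(a)] $\alpha\ne0$, but $\alpha$ vanishes on the image of $H_1(H,N)$ for every proper subgroup $H$, and on the image of $H_1(G,N')$ for every proper submodule $N'$.
\end{itemize}

\medskip
Step 2. We determine the position of the characters of $N$.

Write $N\otimes\bQ=V_1\oplus\cdots\oplus V_h$, where $V_i$ is a $\bQ_p(\zeta)$-vector space of dimension $m_i\ge1$ on which $f\in R$ acts as $f(\chi_i)$, and $\chi_1,\ldots,\chi_h$ are distinct points. We have $\sum m_i\le5$.

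There is no decomposition $\hG=U_1\oplus U_2$ with $U_1,U_2\ne0$ and all $\chi_i$ in $U_1\cup U_2$. Indeed, otherwise $G=G_1\times G_2$ with $G_1=U_2^\perp$ and $G_2=U_1^\perp$. Any $c\in H_1(G,N)$ can be written as $c_1+c_2$, where $c_j\in I\otimes_RN$ is a sum of terms $(g-1)\otimes x$ with $g\in G_j$. The image of $c_j$ in $N$ lies in $\bigoplus_{\chi_i\in U_j}V_i$. The two images add up to zero, so both vanish. Hence $c_j$ comes from $H_1(G_j,N)$, and $\alpha=0$ by (a), a contradiction.

It follows that the $\chi_i$ span $\hG$, that $h\ge r+1$, and that we are in one of two cases:
\begin{itemize}
\item[(I)] $h=r+1$, and the unique linear relation among the $\chi_i$ involves all of them;
\item[(II)] $r=3$, $h=5$, and all $m_i$ are equal to $1$.
\end{itemize}
In both cases no four of the points $\chi_i$ are collinear; in case (II), four collinear points would give a decomposition as above.

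We will use the following interpolation property.
\begin{itemize}
\item[(b)] Let $w$ be a point and $S$ be a set of at most four points other than $w$. If no line through $w$ contains three points of $S$, then there is $\theta\in I^2$ with $\theta(\chi)=0$ for $\chi\in S$ and $\theta(w)\in\pi^2\cO^\times$.
\end{itemize}
To see this, divide $S$ into two sets of at most two points, separating any two points which are collinear with $w$. Then $w$ lies in the span of neither set. Choose $g$ (resp. $g'$) in $G$ which is killed by the first (resp. second) set but not by $w$, and put $\theta=(g-1)(g'-1)$.

In particular, there are $\theta_i\in I^2$ with $\theta_i(\chi_j)=0$ for $j\ne i$ and $\theta_i(\chi_i)\in\pi^2\cO^\times$.

\medskip
Step 3. We pass to the linear parts of the relations.

Choose an exact sequence $0\to K\to F\to N\to0$ with $F=R^s$ and $K\subset\fm F$. By \eqref{eqH1}, we regard $\alpha$ as a map on $K\cap IF$. Put $E=F/\fm F=\cO^s/\pi\cO^s$. The map $F\to V_i$ factors through an $\cO$-linear map $\cO^s\to V_i$, whose kernel $K_i$ is a direct summand of corank $m_i$. Thus
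\[
K=\{f\in F: f(\chi_i)\in K_i\text{ for all }i\}.
\]
The image $W_i$ of $K_i$ in $E$ has codimension $m_i$.

Since $I/I^2\simeq G$, there is a surjection $\lambda:IF\to\Hom(\hG,E)$ with kernel $I^2F$ which sends $(g-1)v$ to the map $\chi\mapsto\chi(g)\overline v$. For $\chi\ne0$, the vector $\lambda(f)(\chi)$ is the reduction of $f(\chi)/\pi$ modulo $\pi$. We claim that
\[
\lambda(K\cap IF)=\Phi:=\{\varphi\in\Hom(\hG,E):\varphi(\chi_i)\in W_i\text{ for all }i\}.
\]
The inclusion $\subset$ follows from $K_i\cap\pi\cO^s=\pi K_i$. Conversely, let $\varphi\in\Phi$. Choose $f\in IF$ with $\lambda(f)=\varphi$, and choose arbitrary lifts $k_i\in K_i$ of the vectors $\varphi(\chi_i)$. After adding suitable elements of $\theta_iF$ to $f$, we have $f(\chi_i)=\pi k_i$ for all $i$. Then $f\in K$, which proves the claim.

Suppose that $f\in K\cap IF$ and that $\lambda(f)$ is not surjective. In a suitable basis of $F$, the last coordinate of $f$ lies in $I^2$. Then $f\in IF'$ with $F'=R^{s-1}\oplus\fm$. So the class of $f$ comes from the proper submodule $F'/K$ of $N$, and $\alpha(f)=0$ by (a). In particular $\alpha$ vanishes on $K\cap I^2F$. It therefore induces a non-zero linear form on $\Phi$, again denoted by $\alpha$, and
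\begin{itemize}
\item[(c)] $\alpha(\varphi)=0$ if $\varphi\in\Phi$ is not surjective.
\end{itemize}

Suppose next that $f\in K\cap IF$ and $f(w)=0$ for some point $w$. Put $H=\Ker w$. The augmentation ideal of $\bZ_p[G/H]$ embeds into $\cO$, so $f$ maps to zero in $\bZ_p[G/H]^s$. Hence $f\in I_HF$, and (a) gives
\begin{itemize}
\item[(d)] $\alpha(f)=0$ if $f\in K\cap IF$ and $f(w)=0$ for some point $w$.
\end{itemize}
If $\varphi(\chi_i)=0$, we may take $k_i=0$ in the construction above. Therefore
\begin{itemize}
\item[(e)] $\alpha(\varphi)=0$ if $\varphi\in\Phi$ and $\varphi(\chi_i)=0$ for some $i$.
\end{itemize}
Neither the description of $\Phi$ nor (e) changes when the $\chi_i$ are multiplied by non-zero scalars.

\medskip
Step 4. We exclude case (I).

Rescale the $\chi_i$ so that $\sum\chi_i=0$. Then $\Phi$ is identified with the space of tuples $a=(a_i)\in\bigoplus W_i$ with $\sum a_i=0$. By (e), $\alpha$ vanishes on every tuple with a zero entry. Since $h\ge4$ and $\sum m_i\le5$, we may assume that $W_2$ and $W_3$ are hyperplanes of $E$.

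Let $a\in\Phi$. If $W_2=W_3$, put $b=(0,a_2,-a_2,0,\ldots)\in\Phi$. Otherwise $W_2+W_3=E$, and $\Phi$ contains a tuple $b=(a_1,b_2,b_3,0,\ldots)$. In both cases each of $b$ and $a-b$ has a zero entry. Hence $\alpha(a)=0$ for all $a$, a contradiction.

\medskip
Step 5. We show that $s=2$ in case (II).

Choose $\varphi\in\Phi$ with $\alpha(\varphi)=1$. By (c) and (e), $\varphi$ is surjective and all $\varphi(\chi_i)$ are non-zero. As the $W_i$ are hyperplanes, $s=2$ or $3$. Assume that $s=3$.

Among five points of a plane with no four collinear, there are four with no three collinear. Indeed, if three of the five lie on a line, then at most one of these three lies on the line through the other two; we discard it, or any of the three if there is none. So we may assume that $\chi_1,\ldots,\chi_4$ span $\hG$ and have sum zero.

The space $\Phi_0=\Ker(\alpha:\Phi\to\bF_p)$ has dimension at least $9-5-1=3$. By (e), the subspace $\{\psi(\chi_i):\psi\in\Phi_0\}$ of $W_i$ does not contain $\varphi(\chi_i)$. Since $\dim W_i=2$, it is contained in a one-dimensional subspace $E_i$ of $E$. Thus $\Phi_0$ embeds into the kernel of the sum map $E_1\oplus\cdots\oplus E_4\to E$. This kernel has dimension $4-\dim(E_1+\cdots+E_4)$. It follows that $E_1=\cdots=E_4$ and $\Phi_0=\Hom(\hG,E_1)$. Then $\varphi+\Phi_0$ contains the composite of $\varphi$ with a projection of $E$ along $E_1$. This contradicts (c).

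\medskip
Step 6. We exclude the case $s=2$.

The kernel of $\varphi$ is a point $w$ different from all the $\chi_i$, and $W_i=\bF_p\cdot\varphi(\chi_i)$.

Suppose first that a line through $w$ contains three of the points, say $\chi_1,\chi_2,\chi_3$. Then $W_1=W_2=W_3$. Choose $1\ne g\in G$ with $\chi_4(g)=\chi_5(g)=0$. Since the $\chi_i$ span $\hG$, we have $\chi_j(g)\ne0$ for some $j\le3$. The map
\[
\psi:\chi\mapsto\chi(g)\chi_j(g)^{-1}\varphi(\chi_j)
\]
belongs to $\Phi$ and satisfies $\psi(\chi_4)=0$ and $(\varphi-\psi)(\chi_j)=0$. By (e), $\alpha(\varphi)=0$, a contradiction.

Suppose now that there is no such line. By (b), for each $i$ there is $\eta_i\in I^2$ with $\eta_i(\chi_j)=0$ for $j\ne i$ and $\eta_i(w)\in\pi^2\cO^\times$. Choose $v_i\in F$ such that $v_i(\chi_i)$ generates $K_i$. Then $\eta_iv_i\in K\cap I^2F$. The vectors $v_i(w)$ and $v_i(\chi_i)$ have the same image in $E$, and this image spans $W_i$. Since the $W_i$ span $E$, Nakayama's lemma shows that the vectors $(\eta_iv_i)(w)$ generate $\pi^2\cO^2$.

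Take $f\in K\cap IF$ with $\lambda(f)=\varphi$. Then $f(w)\in\pi^2\cO^2$. By subtracting an $R$-linear combination of the $\eta_iv_i$, we can achieve $f(w)=0$ without changing $\lambda(f)$. By (d), $\alpha(\varphi)=0$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thSix}]
Step 1. We define the lattice.

Let $G=\langle g_1,g_2,g_3\rangle$, and write $\chi\in\hG$ as $(\chi(g_1),\chi(g_2),\chi(g_3))$. Let $\bZ[\zeta]_\chi$ be $\bZ[\zeta]$ with $g$ acting as $\zeta^{\chi(g)}$. Define six characters and two elements $u=(u_i)$, $v=(v_i)$ of $\bigoplus_{i=1}^6\bZ[\zeta]_{\chi_i}$ as follows:
\[
\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\\hline
\chi_i&(0,1,0)&(1,1,0)&(-1,1,0)&(0,0,1)&(1,0,1)&(0,1,1)\\
u_i&1&1&1&0&0&1\\
v_i&\pi&0&0&1&1&-1
\end{array}
\]
Put $N=\bZ[G]u+\bZ[G]v$ and $M=N^\circ$. Since $p$ is odd, the six points are distinct, so the simple $\bQ[G]$-modules $\bQ(\zeta)_{\chi_i}$ are pairwise non-isomorphic. As $N$ has a non-zero projection to each of them, its rank is $6(p-1)$. It is faithful because the $\chi_i$ span $\hG$. By Lemma \ref{lemDual}, it remains to show that $B(G,N)\ne0$.

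Let $F=\bZ[G]^2\to N$ be the map $(f,h)\mapsto fu+hv$. Its kernel $K$ is defined by
\begin{equation}\label{eqK}
\begin{gathered}
f(\chi_1)=-\pi h(\chi_1),\qquad f(\chi_2)=f(\chi_3)=0,\\
h(\chi_4)=h(\chi_5)=0,\qquad f(\chi_6)=h(\chi_6).
\end{gathered}
\end{equation}

\medskip
Step 2. We construct a homomorphism $\mu:K\cap IF\to\bF_p$.

Since $p$ is odd, $g_j\mapsto1+X_j+X_j^2/2$ defines a ring homomorphism
\[
\bZ[G]\to\bF_p[X_1,X_2,X_3]/(X_1,X_2,X_3)^3.
\]
Write the image of $f\in I$ as $f_1+f_2$, with $f_1$ a linear form and $f_2$ a quadratic form on $\hG$. There is an analogous homomorphism $\bZ[C_p]\to\bF_p[T]/(T^3)$, and the augmentation ideal of $\bZ[C_p]$ maps isomorphically onto $\pi\bZ[\zeta]$. We obtain an additive and multiplicative map $\pi\bZ[\zeta]\to\bF_p[T]/(T^3)$ such that
\[
\pi\mapsto T+T^2/2,\qquad f(\chi)\mapsto f_1(\chi)T+f_2(\chi)T^2\quad(f\in I).
\]

Let $(f,h)\in K\cap IF$, and apply this map to \eqref{eqK}. The coefficients of $T$ show that
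\[
f_1=\mu X_3,\qquad h_1=\mu X_2
\]
for a unique $\mu=\mu(f,h)\in\bF_p$. The coefficients of $T^2$ give $f_2(\chi_1)=-\mu$ and $f_2(\chi_2)=f_2(\chi_3)=0$. Hence
\[
f_2(X_1,X_2,0)=\mu(X_1^2-X_2^2).
\]

\medskip
Step 3. We show that $\mu$ induces a surjection $B(G,N)\to\bF_p$.

Suppose that $(f,h)\in K\cap I_AF$ with $A$ bicyclic. Choose $0\ne w\in\hG$ which vanishes on $A$. Then $f(w)=h(w)=0$, so $f_1(w)=h_1(w)=f_2(w)=0$. If $\mu\ne0$, the first two equations force $w=(a,0,0)$ with $a\ne0$. But then $f_2(w)=\mu a^2\ne0$. Thus $\mu$ vanishes on every $K\cap I_AF$. It also vanishes on $IK$, because $(g-1)K\subset K\cap I_{\langle g\rangle}F$. So $\mu$ factors through $B(G,N)$.

Finally, take
\[
f=(g_3-1)-(g_1g_2-1)(g_1^{-1}g_2g_3^{-1}-1),\qquad h=g_2-1.
\]
The values of $f$ at $\chi_1,\chi_2,\chi_3,\chi_6$ are $-\pi^2,0,0,\pi$. The values of $h$ at $\chi_1,\chi_4,\chi_5,\chi_6$ are $\pi,0,0,\pi$. So \eqref{eqK} holds, and $\mu(f,h)=1$.
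\end{proof}

\section{Some lattices of rank $7(q-1)$}\label{seSeven}

Let $q=p^e$ and $\Lambda=\bZ/q\bZ$. In this section we write $G=\Lambda^3$ additively. We need a proper space of endomorphisms of $G$ which cannot be distinguished from $\End(G)$ on any two vectors. Over a field, this is a failure of $2$-reflexivity. The description of this property by trace duality is standard in operator theory; see Azoff \cite{Az}.

\begin{lemma}\label{lemS}
There are surjective homomorphisms $\chi_1,\ldots,\chi_7:G\to\Lambda$ and elements $v_1,\ldots,v_7\in G$ with the following properties. The maps $g\mapsto\chi_i(g)v_i$ form a basis of a direct summand $\cS$ of the $\Lambda$-module $\End(G)$, and the restriction map $\cS\to\Hom(A,G)$ is surjective for every bicyclic subgroup $A$.
\end{lemma}
\begin{proof}
Step 1. Assume that $q=p$, and identify $G$ with $\bF_{p^3}$. We write $\Tr$ for the field trace to $\bF_p$ and $\tr$ for the trace of an endomorphism. Let $U=\Ker\Tr$, regarded as a two-dimensional space of multiplication operators. Let $\cS=U^\perp$ with respect to the perfect pairing $(\varphi,\psi)\mapsto\tr(\varphi\psi)$ on $\End(G)$. Then $\dim\cS=7$.

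For $v\in\bF_{p^3}^\times$, define an endomorphism of rank one by $\varphi_v(x)=\Tr(x/v)v$. Every $\psi\in\End(G)$ has the form $\psi(x)=c_0x+c_1x^p+c_2x^{p^2}$, and
\[
\tr(\psi\varphi_v)=\Tr(\psi(v)/v)=\Tr(c_0)+\sum_{j=1}^2\sum_{i=0}^2c_j^{p^i}v^{p^{i+j}-p^i}.
\]
Modulo $p^3-1$, the six exponents of $v$ are $\pm(p-1)$, $\pm(p^2-p)$, $\pm(p^2-1)$. They are distinct and non-zero, since $2(p^2-1)<p^3-1$. By the linear independence of characters, $\psi$ is orthogonal to all $\varphi_v$ if and only if $c_1=c_2=0$ and $\Tr(c_0)=0$, that is, $\psi\in U$. So the $\varphi_v$ span $\cS$, and seven of them form a basis.

Let $A$ be a proper subspace of $G$. A linear form on $\Hom(A,G)$ is given by $\varphi\mapsto\tr(\varphi\psi)$, where $\psi$ is an endomorphism of $G$ with image in $A$. If the form vanishes on the image of $\cS$, then $\psi\in U$. Non-zero elements of $U$ are invertible, so $\psi=0$. Hence $\cS\to\Hom(A,G)$ is surjective.

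\medskip
Step 2. For general $q$, lift the $\chi_i$ and $v_i$ of Step 1 arbitrarily. The seven maps are linearly independent modulo $p$, so they form a basis of a direct summand $\cS$. By the theory of elementary divisors, a bicyclic subgroup $A$ lies in a direct summand $A'\simeq\Lambda^2$ of $G$. The map $\cS\to\Hom(A',G)$ is surjective by Step 1 and Nakayama's lemma. The map $\Hom(A',G)\to\Hom(A,G)$ is surjective because $G$ is an injective $\Lambda$-module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thExp} {\rm (2)}]
Take $\chi_i$, $v_i$ and $\cS$ as in Lemma \ref{lemS}. Surjectivity of the restriction maps to cyclic subgroups shows that the $v_i$ generate $G$ and that $\bigcap\Ker\chi_i=0$.

Let $J_i$ be the augmentation ideal of $\bZ[C_q]=\bZ[t]/(t^q-1)$, with $g\in G$ acting as $t^{\chi_i(g)}$. Let $E$ be a copy of $G$ with the trivial action. The equivariant maps $J_i\to E$, $t^a-1\mapsto av_i$, define an exact sequence
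\[
0\to M\to\bigoplus_{i=1}^7J_i\to E\to0,
\]
in which $M$ is a faithful $G$-lattice of rank $7(q-1)$.

The first cohomology of the permutation module $\bZ[C_q]$ vanishes. Hence $H^1(G,J_i)$ is generated by the cocycle $g\mapsto t^{\chi_i(g)}-1$. So the image of $H^1(G,\bigoplus J_i)$ in $H^1(G,E)=\End(G)$ is $\cS$, and the connecting map $\delta$ gives an injection
\[
(\bZ/q\bZ)^{\oplus2}\simeq\End(G)/\cS\hookrightarrow H^2(G,M).
\]
Let $\varphi\in\End(G)$ and let $A$ be bicyclic. Choose $\psi\in\cS$ which agrees with $\varphi$ on $A$. Then $\delta(\varphi)=\delta(\varphi-\psi)$ restricts to zero on $A$. So the image of $\delta$ lies in $H^2_u(G,M)$, and Theorem \ref{thSa} finishes the proof.
\end{proof}

For $q=2$, this gives a proof without computer that $(\bZ/2\bZ)^{\oplus2}$ embeds in $\Br_u(\bC(M)^G)$ for some $(C_2)^3$-lattice of rank $7$. Such a lattice was found by enumeration in \cite[Theorem 6.1]{HKY}.

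\section{The exponents of $H^2_u(G,M)$ and $B_0(G)$}\label{seExp}

We treat the two summands of Theorem \ref{thSa} separately.

\begin{theorem}\label{thOmega}
Let $G$ be a finite $p$-group and $M$ be a $G$-lattice of rank $n\ge1$. Let $P$ be the largest power of $p$ with $P\le n$. Then $P\cdot H^2_\omega(G,M)=0$.
\end{theorem}

\begin{theorem}\label{thB0}
Let $G$ be a non-trivial finite $p$-subgroup of $GL_n(\bQ)$. Let $c$ be the largest power of $p$ with $c\le n/(p-1)$. Then $c\cdot B_0(G)=0$.
\end{theorem}

For a finite abelian $p$-group $Q\simeq\bigoplus_i\bZ/p^{a_i}\bZ$, define
\[
\wt(Q)=\sum_i(p^{a_i}-1).
\]
The type of a subgroup $Q'$ of index $p$ is obtained by lowering one of the $a_i$ by $1$. Hence, if $p^aQ=0$, then
\begin{equation}\label{eqwt}
\wt(Q)-\wt(Q')\le p^a-p^{a-1}.
\end{equation}
Equality holds if $Q'$ contains the subgroup $Q[p^{a-1}]$ of elements killed by $p^{a-1}$, because lowering some $a_i<a$ would decrease the order of this subgroup.

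\begin{lemma}\label{lemWt}
If a finite $p$-group $G$ acts on a finite abelian $p$-group $Q$, then
\[
|G|\cdot\wt(\nu_GQ)\le\wt(Q).
\]
\end{lemma}
\begin{proof}
For a central subgroup $Z$ of order $p$ we have $\nu_GQ=\nu_{G/Z}(\nu_ZQ)$. So it suffices to treat the case $|G|=p$. We use induction on $|Q|$. Let $Q\ne0$ have exponent $p^a$, and write $\nu=\nu_G$.

Suppose that $p^{a-1}\nu x\ne0$ for some $x\in Q$. The ring $R=(\bZ/p^a\bZ)[G]$ is self-injective, and its unique minimal ideal is generated by $p^{a-1}\nu$. Hence $Rx\simeq R$, and $Rx$ is a direct summand of $Q$. Since $\wt(R)=p(p^a-1)=p\cdot\wt(\nu R)$, we conclude by applying the induction hypothesis to a complement.

Suppose now that $p^{a-1}\nu Q=0$. If $a=1$, there is nothing to prove. Otherwise choose a submodule $Q'$ of index $p$ which contains $Q[p^{a-1}]$. Then $\nu Q'$ has index at most $p$ in $\nu Q$, and \eqref{eqwt} gives
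\[
p\,\bigl(\wt(\nu Q)-\wt(\nu Q')\bigr)\le p\,(p^{a-1}-p^{a-2})=\wt(Q)-\wt(Q').
\]
The induction hypothesis for $Q'$ finishes the proof.
\end{proof}

\begin{lemma}\label{lemDen}
Let $K$ be a finite $p$-group, $M$ be a $K$-lattice of rank $n\ge1$, and $P$ be the largest power of $p$ with $P\le n$. Then $Pe_KM\subset M$, and the endomorphism of $M/pM$ induced by $Pe_K$ has rank at most $p-1$.
\end{lemma}
\begin{proof}
Choose a basis $(v_i)$ of $M^K$ and integers $s_i\ge0$ such that $(p^{-s_i}v_i)$ is a basis of $e_KM$. As an abelian group, $M^K$ is a direct summand of $M$. So for large $a$, the group $\nu_K(M/p^aM)$ is a direct sum of cyclic groups of orders $p^{a+s_i}/|K|$. Lemma \ref{lemWt} gives
\[
\sum_i\bigl(p^{a+s_i}-|K|\bigr)\le n(p^a-1).
\]
Dividing by $p^a$ and letting $a\to\infty$, we get $\sum_ip^{s_i}\le n<pP$. Therefore $p^{s_i}\le P$ for all $i$, with equality for at most $p-1$ indices.
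\end{proof}

For elementary abelian $2$-groups, the first assertion is a form of the granularity bound for functions with few Fourier coefficients \cite{GOSSW}.

\begin{proof}[Proof of Theorem \ref{thOmega}]
Step 1. We reduce to a single idempotent.

We use the notation of Theorem \ref{thORS}. The element $\varepsilon_j$ is central in $\bQ[D_j]$. By Lemma \ref{lemDen}, $P\varepsilon_j$ is an endomorphism of the $D_j$-lattice $M$. The sum of the transfers of these endomorphisms to $G$ is multiplication by $P$. By the projection formula, for $\alpha\in H^2_\omega(G,M)$ we have
\[
P\alpha=\sum_j\cores_{D_j}^G\bigl((P\varepsilon_j)_*\res^G_{D_j}\alpha\bigr).
\]
We will show that each term vanishes. Fix $j$ and omit it from the notation. Put $M'=\varepsilon M$, and let $\beta\in H^2_\omega(D,M')$ be the image of $\alpha$ under restriction and $\varepsilon:M\to M'$. We must show that $\beta$ is killed by the map $M'\to M$, $x\mapsto Px$.

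\medskip
Step 2. We show that $\beta$ restricts to zero on $H$.

The group $K$ acts trivially on $M'$. So $H^1(K,M')=0$ and $H^2(K,M')=\Hom(K,M'\otimes\bQ/\bZ)$. Elements of the latter group are detected on cyclic subgroups, so $\beta$ restricts to zero on $K$. This settles the case $H=K$. If $H\ne K$, the restriction of $\beta$ to $H$ is inflated from $H^2(H/K,M')$. This group vanishes, because $H/K$ is cyclic and $(M')^H=0$.

If $|H/K|\le p$, then $H/K$ is central in the $p$-group $D/K$. Being a maximal abelian subgroup, it equals $D/K$, and hence $\beta=0$. From now on we assume that $|H/K|\ge p^2$.

\medskip
Step 3. We show that $\beta$ vanishes in a slightly larger lattice.

Let $\sigma\in H$ generate $H/K$. Let $\tau$ be a power of $\sigma$ whose image in $H/K$ has order $p^2$. Put $z=\tau^p$ and $C=\langle\tau,K\rangle$. Then $L=\langle z,K\rangle$, and $C$ is normal in $D$. The operators $1-z$, $1-\tau$ and $1-\sigma$ are invertible on $M'\otimes\bQ$. Define
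\[
M''=(1-\tau)^{-1}M'=\{x\in M'\otimes\bQ:(1-g)x\in M'\text{ for all }g\in C\}.
\]
This is a $D$-lattice containing $M'$. Moreover $M'=(1-\tau)M''\subset(1-\sigma)M''$. Hence the natural map
\[
H^1(H,M')=M'/(1-\sigma)M'\longrightarrow M''/(1-\sigma)M''=H^1(H,M'')
\]
is zero. For $X=M'$ and $X=M''$ we have $X^H=0$, so the Hochschild--Serre spectral sequence gives a natural isomorphism
\[
\Ker\bigl(\res:H^2(D,X)\to H^2(H,X)\bigr)\simeq H^1(D/H,H^1(H,X)).
\]
Together with Step 2, this shows that $\beta$ maps to zero in $H^2(D,M'')$.

\medskip
Step 4. It remains to prove that $PM''\subset M$.

Put $\rho=1+\tau+\cdots+\tau^{p-1}$ and
\[
y=-\frac1p\Bigl(\sum_{i=0}^{p-1}iz^i\Bigr)\rho\,e_K+\frac{p(p-1)}2\,e_C\in\bQ[H].
\]
We have $(1-\tau)\rho=1-z$ and $(1-z)(\sum_iiz^i)e_K=pe_L-pe_K$. Hence $(1-\tau)y=\varepsilon$. From $\rho e_L=pe_C$ we get $e_Ly=0$, and so $\varepsilon y=y$. It follows that $M''=yM$.

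By Lemma \ref{lemDen}, $Pe_CM\subset M$, and the image of $Pe_KM$ in $M/pM$ has dimension at most $p-1$. This image is stable under $\tau$, which acts on it unipotently. It is therefore killed by $\rho\equiv(\tau-1)^{p-1}\pmod p$. Thus $\rho Pe_KM\subset pM$, and $PyM\subset M$ as required.
\end{proof}

The exponent of $B_0(G)$ has been bounded in terms of the exponent and the nilpotency class of $G$ by Moravec \cite{Mo} and by Xing and Zheng \cite{XZ}. Like them, we work in central extensions which preserve commutativity. The commutator computation below follows the pattern of \cite[Section 2]{FGJ}. We write $\gamma_i$ for the terms of the lower central series.

\begin{proof}[Proof of Theorem \ref{thB0}]
Step 1. By Theorem \ref{thSyl} and the structure of the Sylow subgroups of $S_m$, the group $G$ embeds into a direct product of groups $C_p\wr\Pi$, where $\Pi$ is a $p$-group of permutations of at most $c$ letters. Each factor acts faithfully on $\bF_p^{\,c}$ by affine transformations. So it embeds into the unitriangular group $1+\fn\le GL_{c+1}(\bF_p)$. Here $\gamma_i(1+\fn)\subset1+\fn^i$, and $1+\fn^c$ is central. If $t$ is a power of $p$, the $t$-th power of an element of $1+\fn^i$ lies in $1+\fn^{it}$. Hence $x^t$ is central in $G$ whenever $x\in\gamma_i(G)$ and $it\ge c$.

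Let $1\to\bQ/\bZ\to\tG\to G\to1$ be the central extension defined by $\beta\in B_0(G)$. It splits over every bicyclic subgroup, so commuting elements of $G$ have commuting lifts. In particular, the preimage of the center of $G$ is central. Therefore $x^t$ is central in $\tG$ whenever $x\in\gamma_i(\tG)$ and $t$ is a power of $p$ with $it\ge c$.

\medskip
Step 2. We claim that the exponent of $\gamma_{i+1}(\tG)$ divides $t$ whenever $t$ is a power of $p$ with $it\ge c$.

Since $\tG$ is nilpotent, we may use descending induction on $i$, for all $t$ at once. Let $a\in\gamma_i(\tG)$ and $b\in\gamma_{i+1}(\tG)$. The Hall--Petresco formula \cite[III.9.4]{Hu} gives
\[
a^tb^t=(ab)^t\prod_{j=2}^tx_j^{\binom tj},\qquad x_j\in\gamma_j(\langle a,b\rangle)\subset\gamma_{ij+1}(\tG).
\]
The integer $\binom tj$ is divisible by $t'=t/\gcd(t,j)$. We have $ij>i$ and $ijt'\ge it\ge c$, so $x_j^{t'}=1$ by the induction hypothesis. Thus $(ab)^t=a^tb^t$. In particular, the $t$-th power map is a homomorphism on $\gamma_{i+1}(\tG)$.

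Now take $b=a^{-1}g^{-1}ag$ with $g\in\tG$. By Step 1, $(ab)^t=g^{-1}a^tg=a^t$, and so $b^t=1$. These elements $b$ generate $\gamma_{i+1}(\tG)$, which proves the claim.

\medskip
Step 3. The case $i=1$, $t=c$ shows that the exponent of $[\tG,\tG]$ divides $c$. Under the isomorphism $H^2(G,\bQ/\bZ)\simeq\Hom(H_2(G,\bZ),\bQ/\bZ)$, the class $\beta$ corresponds to a homomorphism with image $(\bQ/\bZ)\cap[\tG,\tG]$. Hence $c\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thExp} {\rm (1)}]
Let $G_p$ be a Sylow $p$-subgroup of $G$. By Theorem \ref{thSa}, the $p$-primary component of $\Br_u(\bC(M)^G)$ embeds into $B_0(G_p)\oplus H^2_\omega(G_p,M)$. By Theorems \ref{thOmega} and \ref{thB0}, it is annihilated by the largest power of $p$ not exceeding $n$. This power is the $p$-part of $\lcm(1,\ldots,n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
The first assertion follows from Theorem \ref{thMain}. By Theorem \ref{thExp} (1), every prime power dividing $\cE(n)$ is at most $n$. So only primes $p\le\sqrt n$ can divide $\cE(n)$ more than once, and
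\[
\log\cE(n)=\sum_{p\le n/6+1}\log p+O(\sqrt n\log n).
\]
The prime number theorem gives the result.
\end{proof}

\begin{thebibliography}{GOSSW}

\bibitem[Az]{Az} E. A. Azoff, {\it On finite rank operators and preannihilators}, Mem. Amer. Math. Soc. {\bf 64} (1986), no. 357.

\bibitem[Ba]{Ba} J. Barge, {\it Cohomologie des groupes et corps d'invariants multiplicatifs}, Math. Ann. {\bf 283} (1989), 519--528.

\bibitem[Bo]{Bo} F. A. Bogomolov, {\it The Brauer group of quotient spaces by linear group actions}, Math. USSR-Izv. {\bf 30} (1988), 455--485.

\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, {\it The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group)}, Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 113--186.

\bibitem[FGJ]{FGJ} G. A. Fern\'andez-Alcober, J. Gonz\'alez-S\'anchez, A. Jaikin-Zapirain, {\it Omega subgroups of pro-$p$ groups}, Israel J. Math. {\bf 166} (2008), 393--412.

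\bibitem[GOSSW]{GOSSW} P. Gopalan, R. O'Donnell, R. A. Servedio, A. Shpilka, K. Wimmer, {\it Testing Fourier dimensionality and sparsity}, SIAM J. Comput. {\bf 40} (2011), 1075--1100.

\bibitem[HKY]{HKY} A. Hoshi, M. Kang, A. Yamasaki, {\it Multiplicative invariant fields of dimension $\le 6$}, Mem. Amer. Math. Soc. {\bf 283} (2023), no. 1403; arXiv:1609.04142.

\bibitem[Hu]{Hu} B. Huppert, {\it Endliche Gruppen I}, Springer, 1967.

\bibitem[KT]{KT} A. Kresch, Yu. Tschinkel, {\it Unramified Brauer group of quotient spaces by finite groups}, arXiv:2401.08547.

\bibitem[Mo]{Mo} P. Moravec, {\it On the exponent of Bogomolov multipliers}, arXiv:1802.08877.

\bibitem[ORS]{ORS} A. Olivieri, \'A. del R\'io, J. J. Sim\'on, {\it On monomial characters and central idempotents of rational group algebras}, Comm. Algebra {\bf 32} (2004), 1531--1550.

\bibitem[Sa1]{Sa1} D. J. Saltman, {\it Noether's problem over an algebraically closed field}, Invent. Math. {\bf 77} (1984), 71--84.

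\bibitem[Sa2]{Sa2} D. J. Saltman, {\it Multiplicative field invariants}, J. Algebra {\bf 106} (1987), 221--238.

\bibitem[Sa3]{Sa3} D. J. Saltman, {\it Multiplicative field invariants and the Brauer group}, J. Algebra {\bf 133} (1990), 533--544.

\bibitem[Se]{Se} J.-P. Serre, {\it Bounds for the orders of the finite subgroups of $G(k)$}, Group representation theory, EPFL Press, 2007, 405--450.

\bibitem[XZ]{XZ} Z. Xing, S. Zheng, {\it Schur multiplier exponents of finite $p$-groups: bounds and critical-class phenomena}, arXiv:2611.11865.

\end{thebibliography}

\end{document}
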